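# Stability of periodic orbits with soft nodes in nonlinear wave equations on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the cubic wave equation on a graph, each Laplacian eigenvector with entries in $\{0,\pm1\}$ carries a family of periodic orbits. When some entries vanish (soft nodes), the variational equations are coupled, and simulations had suggested that stability depends on the multiplicity of the eigenvalue. We prove that, on any connected graph, the orbit is linearly stable at large amplitude if and only if no edge joins a node $+1$ to a node $-1$. Above an explicit amplitude, bounded in terms of the maximal degree alone, the number of unstable Floquet multipliers is nondecreasing and eventually equals the index of a signed Laplacian. Stability changes at most once in this range, at an amplitude that a matrix computation gives to within 9%. We also exhibit orbits that are stable at every amplitude and orbits that are unstable at every amplitude.

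## 1. Introduction

A network of linear oscillators is described by its normal modes. When an on-site nonlinearity is added, a few modes keep their shape at all amplitudes and become exact periodic orbits. They can be observed only if they are stable, so one would like to read their stability from the network.

Aoki [1] found these orbits for the $\phi^4$ model on chains and cycles. Caputo, Khames, Knippel and Panayotaros [2] showed that on any graph they come from the Laplacian eigenvectors with entries in $\{0,\pm1\}$, and the graphs having such eigenvectors were characterized in [3]. For the Goldstone and bivalent modes, which have no zero entry, the linearization splits into Lamé equations. For trivalent modes, which have soft nodes, it does not split, and [2] studied three graphs numerically. The conclusion drawn there was that a simple eigenvalue gives instability below a threshold amplitude and stability above it, while a multiple eigenvalue seems to give instability.

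The closest rigorous results concern multibreathers in weakly coupled Klein–Gordon chains, since large amplitude means weak coupling after rescaling. For hard potentials, adjacent excited sites must be in phase for stability [4,5]. Pelinovsky and Sakovich [6] treated excited sites separated by sites at rest. These results are perturbative and give no explicit range of validity. In [6], a harmonic on-site term also keeps the multipliers of the resting sites away from $1$. The model of [2] has no such term, and all its multipliers tend to $1$ as the amplitude grows.

Here we solve the stability problem for all trivalent modes on all connected graphs, above an explicit amplitude $A_0$. It satisfies $A_0^2<6\Lambda$, where $\Lambda$ is the largest Laplacian eigenvalue, and this order is optimal. Stability is decided by the edges between nodes of opposite sign, and both rules suggested in [2] fail in general. For some graphs $A_0=0$, so the result covers every amplitude.

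The argument is not perturbative. It uses Bott's idea of following a Morse index around the unit circle [7], and the standard half-period factorization for reversible systems; see [8–11] for general index and instability results of this kind. What is new is that, for trivalent modes, the resulting matrix pencil is definite, so that the multipliers can be counted exactly. This rests on an estimate for the second Lamé band. A monotonicity property in the amplitude then controls the transition.

The plan is the following. Section 2 introduces the orbits and the relevant graph quantities, and Section 3 treats the scalar equation. Section 4 reduces the Floquet problem to two symmetric matrices. Section 5 derives the main result, Theorem 1. Examples are given in Section 6 and conclusions in Section 7. Two appendices contain the scalar estimates.

## 2. Periodic orbits and their linearization

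Consider a connected graph with $N$ nodes and Laplacian $L=-\Delta\ge0$. Its largest eigenvalue $\Lambda$ is at most $N$ and at most twice the maximal degree. The equation is

$$\ddot u=-Lu-u^3, \tag{1}$$

where the cube is taken componentwise. If $Lv=\lambda v$ and $v\in\{0,\pm1\}^N$ is nonzero, then $u=a(t)v$ solves (1) when

$$\ddot a+\lambda a+a^3=0,\qquad a(0)=A>0,\quad \dot a(0)=0. \tag{2}$$

A node is *soft* if $v_i=0$ and *active* otherwise. There are $s$ soft nodes and $n=N-s$ active nodes. The amplitude $a_j(0)$ of [2] equals $\sqrt n\,A$. Except in Section 3 we assume $s\ge1$, which forces $\lambda>0$.

Let $\ell$ be the first positive zero of $a$, and put $\tau=2\ell$, $\omega=\pi/\tau$. Then $a(t+\tau)=-a(t)$, and $a^2$ is even about $0$ and about $\ell$. Appendix A shows that

$$\lambda+0.71A^2\le\omega^2\le\lambda+A^2,\qquad 
b:=\frac{3\int_0^\ell a^2\dot a^2\,dt}{\int_0^\ell\dot a^2\,dt}<0.83A^2. \tag{3}$$

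### 2.1 Variational equations

Let $P$ be the projection on the active coordinates and $Q=I-P$. The linearization of (1) is

$$\ddot y+(L+3a^2P)y=0. \tag{4}$$

The space

$$Z=\{x:\ Px=x,\ Lx=\lambda x\}$$

contains $v$ and is invariant under $L$ and $P$. On $Z$, equation (4) is the linearization of (2). Its solutions grow at most linearly, the growth being due to the dependence of the period on $A$.

We therefore study (4) on the invariant space $X=Z^\perp$. Put $d=\dim X$ and $r=\dim PX=d-s$. Let $M$ be the monodromy matrix on $X\times X$ over the period $\tau$ of the coefficients; the monodromy of the orbit is $M^2$. The eigenvalues of $M$ are called the multipliers. Let $U(A)$ be the number of multipliers outside the closed unit disc, counted with multiplicity.

The mode is **stable** if all solutions of (4) in $X$ are bounded, and **unstable** if $U(A)>0$. When $\dim Z=1$, this is the usual linear stability of a periodic orbit. When $\dim Z>1$, a stable mode has further directions of linear growth but no exponential growth.

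### 2.2 Quantities attached to the graph

Call an edge $ij$ *antiphase* if $v_iv_j=-1$, and let $h$ be the number of such edges. Suppose an active node $i$ has $s_i$ soft neighbours and $h_i$ neighbours of opposite sign. The eigenvalue equation at $i$ reads $\lambda=s_i+2h_i$. Hence, for $x_i=v_i\xi_i$,

$$x\cdot(L-\lambda)x=\sum_{\text{edges }ij}v_iv_j(\xi_i-\xi_j)^2. \tag{5}$$

The right side is the form of a signed Laplacian on the active subgraph (see [12] for such forms). Let $k$ be its number of negative eigenvalues and $-\gamma\le0$ its smallest eigenvalue. Note that $\gamma\le\lambda$.

If $h=0$, then $k=\gamma=0$. If $h>0$, the choice $\xi=v$ gives the value $-4h$, so $k\ge1$. If the active subgraph is a forest, the differences $\xi_i-\xi_j$ along its edges are independent, and $k=h$.

Write $n_-$ for the number of negative eigenvalues of a symmetric matrix, and define

$$B(\beta)=L-\lambda I-\beta Q,\qquad \nu(\beta)=n_-(B(\beta))-s .$$

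The function $\nu$ is nondecreasing. Intersecting a negative subspace of $B(\beta)$ with the range of $P$ gives $\nu\le k$. For large $\beta$, the matrix $B(\beta)$ is negative on the sum of the range of $Q$ and a maximal negative subspace of (5). Thus

$$\nu(\beta)\le k\ \text{ for all }\beta,\qquad \nu(\beta)=k\ \text{ for large }\beta. \tag{6}$$

Finally, set

$$\rho=\inf\{\rho_1+\rho_2:\ \rho_1,\rho_2\ge0,\ \ L\le(\lambda+\rho_1^2)P+\rho_2^2Q\},$$

$$A_0^2=\max\Big\{\frac{\rho^2-\lambda}{0.71},\ \frac{2\gamma}{3}\Big\}. \tag{7}$$

Since $\rho\le\sqrt{\Lambda-\lambda}+\sqrt\Lambda$ and $\gamma\le\Lambda$, we have $A_0^2<6\Lambda$.

## 3. The scalar equation and modes without soft nodes

Put $g=3A^2/2$ and $H=-d^2/dt^2-3a^2$. We have $a=A\,\mathrm{cn}(\sqrt{\lambda+A^2}\,t)$ with squared modulus $A^2/(2\lambda+2A^2)$, so $H$ is the classical two-gap Lamé operator [13,14]. The Lamé polynomials $\mathrm{cn}\,\mathrm{dn}$, $\mathrm{sn}\,\mathrm{dn}$ and $\mathrm{sn}\,\mathrm{cn}$ are positive on $(0,\ell)$. They give the following ground states of $H$ on that interval.

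| Boundary conditions | Eigenfunction | Eigenvalue |
|---|---|---|
| $\dot y(0)=y(\ell)=0$ | $\varphi=a\sqrt{2\lambda+A^2+a^2}$ | $\lambda-g$ |
| $y(0)=\dot y(\ell)=0$ | $\dot a$ | $\lambda$ |
| $y(0)=y(\ell)=0$ | $a\sqrt{A^2-a^2}$ | $4\lambda+g$ |

By the min-max principle, the second eigenvalue of the middle problem is at least $4\lambda+g$. The two finite gaps of $H$ on the line are

$$(\lambda-g,\ \lambda)\quad\text{and}\quad\Big(4\lambda+g,\ 2\lambda+\sqrt{4\lambda^2+6\lambda A^2+3A^4}\Big). \tag{8}$$

A mode without soft nodes has $P=I$, so it is unstable exactly when an eigenvalue of $L$ lies in (8). This is classical; see [15] for $\lambda=0$. In particular, the Goldstone and bivalent modes are all unstable at some amplitudes.

For trivalent modes we need more than the band edges. Let $E_1(\theta)\le E_2(\theta)\le\cdots$ be the eigenvalues of $H$ under the condition $y(t+\tau)=e^{i\theta}y(t)$. The function $E_2$ decreases strictly on $[0,\pi]$, and $E_2(\pi)=\lambda$. Appendix B proves, for every $A>0$, that

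$$E_2(\kappa\tau)\ge\lambda+(\omega-\kappa)^2,\qquad 0<\kappa<\omega. \tag{9}$$

## 4. Floquet analysis of the coupled system

For functions with values in $X$, consider the form

$$q[y]=\int\big(|\dot y|^2-y\cdot(L+3a^2P)y\big)\,dt ,$$

extended to a Hermitian form for complex $y$. In this section we assume:

**(D)** The form $q$ is positive definite on $H^1_0(0,\ell;X)$.

Let $C(t)$ and $S(t)$ be the matrix solutions of (4) on $X$ with $C(0)=\dot S(0)=I$ and $\dot C(0)=S(0)=0$. Without an argument, they are evaluated at $t=\ell$. By (D), $S$ is invertible. The symplectic identities $CS^T=SC^T$, $S^T\dot S=\dot S^TS$ and $\dot S^TC-S^T\dot C=I$ show that

$$G_e=S^{-1}C,\qquad G_o=S^T\dot S$$

are symmetric, and that $G_oG_e=\dot S^TC$.

### 4.1 Multipliers

Let $\Psi$ be the fundamental matrix at time $\ell$ and $R=\mathrm{diag}(I,-I)$. Evenness of the coefficients about $\ell$ gives $M=R\Psi^{-1}R\Psi$, so $M^{-1}=RMR$. The diagonal blocks of $M$ are $2\dot S^TC-I$ and its transpose. Therefore

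$$M+M^{-1}+2I=4\,\mathrm{diag}(G_oG_e,\ G_eG_o). \tag{10}$$

Each eigenvalue $\sigma$ of $G_oG_e$ thus gives a pair of multipliers $\mu^{\pm1}$ with $\mu+\mu^{-1}+2=4\sigma$. For $\sigma<0$, the pair is real, negative and off the unit circle. For $0\le\sigma\le1$, it lies on the circle.

Suppose $G_oG_e$ is diagonalizable with spectrum in $(0,1)$. By (10), $M$ is then annihilated by a polynomial whose roots are simple and on the unit circle. The mode is stable in this case.

### 4.2 Indices

The solution with $y(0)=\alpha$ and $y(\ell)=S\xi$ is $y=C(t)\alpha+S(t)(\xi-G_e\alpha)$. Integration by parts on $(0,\ell)$ gives

$$q[y]=\alpha\cdot G_e\alpha-2\alpha\cdot\xi+\xi\cdot G_o\xi. \tag{11}$$

Any function on $(0,\ell)$ is the sum of such a solution and an element of $H_0^1$. The two terms are $q$-orthogonal, and $q$ is positive on the second. Hence the negative index and the nullity of $q$ are

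- those of $G_e$, on the functions with $y(\ell)=0$ (the *even problem*);
- those of $G_o$, on the functions with $y(0)=0$ (the *odd problem*).

Next consider functions on $(-\ell,\ell)$ with $y(\ell)=e^{i\theta}y(-\ell)$. Write $y(0)=\alpha$ and $y(\pm\ell)=e^{\pm i\theta/2}S\xi$, and apply (11) on each half. The index and nullity of $q$ are then those of

$$G(\theta)=\begin{pmatrix}G_e&-\cos(\theta/2)I\\-\cos(\theta/2)I&G_o\end{pmatrix}. \tag{12}$$

The graph is connected and $P\neq0$, so $L+3a^2P$ is positive definite when $a\neq0$. Thus $q$ is negative on nonzero constants, and

$$n_-(G(0))\ge d. \tag{13}$$

## 5. Stability of the modes containing soft nodes

In Sections 5.1–5.3 we assume $A>A_0$. By (3) and (7), this gives $\omega>\rho$ and $g>\gamma$.

### 5.1 Location of the multipliers

Choose $\rho_1,\rho_2$ as in the definition of $\rho$, with $\rho_1+\rho_2<\omega$. Take $\kappa\in(\rho_2,\omega-\rho_1)$ and put $\theta=\kappa\tau\in(0,\pi)$. By (9) and (3),

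$$L<E_2(\theta)P+\kappa^2Q,\qquad L<(4\lambda+g)P+\omega^2Q. \tag{14}$$

The second inequality implies (D). Indeed, the lowest Dirichlet eigenvalues of $H$ and of $-d^2/dt^2$ on $(0,\ell)$ are $4\lambda+g$ and $4\omega^2$.

Consider the $\theta$-quasiperiodic functions whose active components are orthogonal to the first eigenfunction of $H$. They form a subspace of codimension $r$. The lowest $\theta$-quasiperiodic eigenvalue of $-d^2/dt^2$ is $\kappa^2$, so on this subspace

$$q[y]\ge\int \bar y\cdot\big(E_2(\theta)P+\kappa^2Q-L\big)y\,dt>0\qquad(y\ne0).$$

Thus $G(\theta)$ has at most $r$ nonpositive eigenvalues.

On the other hand, for nonzero $x\in PX$, the function $\varphi x$ is admissible in the even problem, and

$$q[\varphi x]=\|\varphi\|^2\,x\cdot(\lambda-g-L)x\le(\gamma-g)\|\varphi\|^2|x|^2<0 .$$

So the diagonal block $G_e$ of $G(\theta)$ has at least $r$ negative eigenvalues. It follows that $G_e$ is invertible, that $n_-(G_e)=r$, and that its Schur complement is positive definite:

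$$\Pi:=G_o-\sigma_*G_e^{-1}>0,\qquad\sigma_*=\cos^2(\theta/2)\in(0,1).$$

Diagonalize the forms $\Pi$ and $G_e^{-1}$ simultaneously. Since $G_oG_e=\sigma_*I+\Pi G_e$, this matrix is diagonalizable with real eigenvalues $\sigma_1,\dots,\sigma_d$. Of these, $r$ are below $\sigma_*$ and $s$ are above. Moreover, for every real $\sigma$,

$$G_o-\sigma G_e^{-1}\quad\text{is congruent to}\quad\mathrm{diag}\Big(\frac{\sigma_j-\sigma}{\sigma_j-\sigma_*}\Big). \tag{15}$$

Take $\sigma=1$. By (13) and the Schur complement formula, $n_-(G_o-G_e^{-1})\ge d-r=s$. So all $s$ eigenvalues above $\sigma_*$ are less than $1$.

Take $\sigma=0$, and let $m$ and $z$ be the index and nullity of the odd problem. By (15), exactly $m$ eigenvalues lie in $(0,\sigma_*)$ and exactly $z$ vanish. The remaining eigenvalues below $\sigma_*$ are negative. We have proved that

$$U(A)=r-m-z,\qquad\text{and the mode is stable if } m=r. \tag{16}$$

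### 5.2 Counting the unstable multipliers

The matrix $B(\beta)$ vanishes on $Z$ and preserves $X$. We may therefore compute $n_-(B(\beta))$ on $X$.

In the odd problem, write $y=\dot a\,x+\tilde y$, where $x\in X$ is constant and every component of $\tilde y$ is orthogonal to $\dot a$. Use Section 3 for the active components, and $\|\dot y_i\|^2\ge\omega^2\|y_i\|^2$ for the soft ones. This gives

$$q[y]\ge-\|\dot a\|^2\,x\cdot B(\omega^2-\lambda)x+\int_0^\ell\tilde y\cdot\big((4\lambda+g)P+\omega^2Q-L\big)\tilde y\,dt .$$

The last term is positive definite by (14). So $q$ is positive when $x$ lies in the negative spectral subspace of $B(\omega^2-\lambda)$. Hence $m+z\le d-n_-(B(\omega^2-\lambda))$. With (3) and (16),

$$U(A)\ge\nu(\omega^2-\lambda)\ge\nu(0.71A^2). \tag{17}$$

For the opposite bound, a direct computation gives

$$q[\dot a\,x]=-\|\dot a\|^2\,x\cdot B(b)x .$$

Let $V\subset X$ be the nonpositive spectral subspace of $B(b)$ on $X$. Then $m\ge d-\dim V$.

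We claim that $B(\beta)$ is negative definite on $V$ for $\beta>b$. It is certainly nonpositive there. If $x\in V$ and $x\cdot B(\beta)x=0$, then $Qx=0$ and $B(b)x=0$. This gives $x\in Z\cap X=\{0\}$, as claimed. Taking $\beta=0.83A^2$, we obtain

$$U(A)\le r-m\le\nu(0.83A^2)\le k. \tag{18}$$

### 5.3 Dependence on the amplitude

Functions that vanish near $t=0$ are dense in the form domain of the odd problem. Write such a function as $y=\dot a(t)x(t)$. Since $H\dot a=\lambda\dot a$ and $\ddot a(\ell)=0$,

$$q[y]=\int_0^\ell\dot a^2\big(|\dot x|^2+3a^2|Qx|^2+x\cdot(\lambda-L)x\big)\,dt .$$

Set $J=\int_0^\ell\dot a^2dt$, and use the variable $\zeta=J^{-1}\int_t^\ell\dot a^2dt'\in[0,1]$. The Rayleigh quotient becomes

$$\frac{q[y]}{\|y\|^2}=\frac{\int_0^1\big((\dot a^2/J)^2|x_\zeta|^2+3a^2|Qx|^2+x\cdot(\lambda-L)x\big)\,d\zeta}{\int_0^1|x|^2\,d\zeta}.$$

The admissible class of functions $x(\zeta)$ does not depend on $A$. Appendix A shows that $a$ and $\dot a^2/J$ increase with $A$ at fixed $\zeta\in(0,1)$. By min-max, every eigenvalue of the odd problem is nondecreasing in $A$. Hence $r-m$ and $U=r-m-z$ are both nondecreasing.

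By (6), (17) and (18), both equal $k$ for large $A$. They differ only where $\det\dot S(\ell)=0$. This determinant is analytic in $A$ and is nonzero for large $A$, so its zeros are isolated.

Suppose now that $h>0$. Let $A_c$ be the supremum of the amplitudes $A>A_0$ with $m=r$, or $A_c=A_0$ if there are none. It is finite because $k\ge1$. The mode is stable on $(A_0,A_c)$. If $A>A_c$, pick $A'\in(A_c,A)$ with $z=0$. Then $U(A)\ge U(A')>0$.

To locate $A_c$, define

$$\beta_c=\inf\{\beta>0:\ \nu(\beta)\ge1\}.$$

By (16)–(18), the mode is stable when $0.83A^2<\beta_c$ and unstable when $0.71A^2>\beta_c$.

We can also bound $\beta_c$. Let $x_1$ be constant on the active nodes and zero elsewhere, and let $x_2$ be supported on the soft nodes. Using (5) and $\|L-\frac\Lambda2I\|\le\frac\Lambda2$, we get

$$(x_1+x_2)\cdot B(\beta)(x_1+x_2)\le-\frac{4h}{n}|x_1|^2+\Lambda|x_1||x_2|-(\beta-\Lambda)|x_2|^2 .$$

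For $\beta>\Lambda+\Lambda^2n/(16h)$, this is negative definite on a space of dimension $s+1$.

We collect these results.

**Theorem 1.** *Let $v$ be a trivalent mode of a connected graph, and let $A_0<\sqrt{6\Lambda}$ be given by (7).*

1. *For $A>A_0$, every multiplier is on the unit circle or is real and negative. The number $U(A)$ is nondecreasing and satisfies*
$$\nu(0.71A^2)\le U(A)\le\nu(0.83A^2)\le k .$$
*It equals $k$ for large $A$.*

2. *If there is no antiphase edge, the mode is stable for every $A>A_0$. If in addition $\rho^2\le\lambda$, it is stable for every $A>0$.*

3. *If there are $h\ge1$ antiphase edges, there is $A_c\ge A_0$ such that the mode is stable for $A_0<A<A_c$ and unstable for $A>A_c$. Moreover,*
$$\max\Big\{A_0^2,\frac{\beta_c}{0.83}\Big\}\le A_c^2\le\max\Big\{A_0^2,\frac{\beta_c}{0.71}\Big\},\qquad\beta_c\le\Lambda+\frac{\Lambda^2n}{16h}.$$

Part 2 follows from (16) and (18) with $k=\gamma=0$. The two bounds on $A_c$ in part 3 differ by a factor of at most $\sqrt{0.83/0.71}<1.09$.

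### 5.4 Modes with the largest eigenvalue

When $\lambda=\Lambda$, we can also prove instability below $A_0$. Let $A>0$ be arbitrary. In the odd problem, Section 3 gives

$$q[y]\ge\int_0^\ell\big(3a^2|Qy|^2+y\cdot(\Lambda-L)y\big)\,dt\ge0 .$$

Equality throughout requires $y=\dot a\,x$ with $x\in Z\cap X=\{0\}$. So (D) holds and $G_o>0$. Consequently $G_oG_e$ has exactly $n_-(G_e)$ negative eigenvalues.

Suppose $x\in X$ is an eigenvector of $L$ for $\Lambda$. The function $a(t)x$ is admissible in the even problem, and (2) gives

$$q[ax]=\big(|x|^2-3|Px|^2\big)\int_0^\ell a^4\,dt .$$

Assume that this is nonpositive. If the even form were nonnegative, $ax$ would lie in its kernel and would solve (4). But substitution in (4) leaves $a^3(3P-I)x\neq0$. Hence $n_-(G_e)\ge1$, which proves the following.

**Theorem 2.** *Let $v$ be a trivalent mode with $\lambda=\Lambda$. If some eigenvector $x\perp Z$ for $\Lambda$ satisfies $|Px|^2\ge|x|^2/3$, then the mode is unstable for every $A>0$.*

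## 6. Examples

### 6.1 Chains and cycles

The trivalent modes listed in [1,2] repeat the patterns below. Here $\Lambda\le4$ and $\lambda\ge1$, so (7) gives $A_0^2<19$ for every $N$. In each case $\dim Z=1$, because an eigenvector is determined by its values at two adjacent nodes, one of which can be taken soft.

| Graph | Pattern | $\lambda$ | Multiplicity | For $A^2\ge19$ |
|---|---|---|---|---|
| Chain, $3\mid N$ | $1,0,-1,-1,0,1$ | 1 | simple | stable |
| Cycle, $4\mid N$ | $1,0,-1,0$ | 2 | double | stable |
| Cycle, $6\mid N$ | $0,1,1,0,-1,-1$ | 1 | double | stable |
| Cycle, $3\mid N$ | $0,1,-1$ | 3 | double | $U=N/3$ |

The first three patterns have no antiphase edge. In the last, $k=h=N/3$. Take vectors whose active part is constant on each antiphase edge. On them, the active block of $B(\beta)$ is $-2I$, the soft block is $-(\beta+1)I$, and the coupling has norm at most $2$. So $\nu(\beta)=N/3$ for $\beta>1$.

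The second and third rows are stable modes with a multiple eigenvalue, contrary to the rule suggested in [2].

### 6.2 The three graphs simulated in [2]

For the chain with three nodes and $v=(1,0,-1)$, the choice $\rho_1=1$, $\rho_2=2$ is admissible. Theorem 1 gives stability for $\sqrt2A>4.75$. The numerical threshold reported in [2] is $3.12$.

For the triangle with $v=(0,1,-1)$, we have $\lambda=\Lambda=3$. The vector $x=(2,-1,-1)$ satisfies $|Px|^2=|x|^2/3$. Theorem 2 proves the instability at all amplitudes that was observed in [2].

Network 20 consists of two triangles sharing a node. The mode $(1,1,0,-1,-1)$ has $h=0$ and is stable at large amplitude. The modes $(-1,1,0,0,0)$ and $(0,0,0,-1,1)$ have $h=1$ and are unstable at large amplitude.

Theorems 1 and 2 therefore agree with these simulations. On the modes simulated, a multiple eigenvalue happened to coincide with the presence of an antiphase edge.

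### 6.3 Simple eigenvalues

Attach a pendant node to node 3 of a triangle. The spectrum is $0,1,3,4$, and $v=(1,-1,0,0)$ belongs to the simple eigenvalue $3$. It has an antiphase edge, so it is unstable at all large amplitudes.

Now take the complete bipartite graph $K_{2,p}$. Let $v=(1,-1)$ on the part with two nodes and $v=0$ on the other part. For $p>2$ the eigenvalue $\lambda=p$ is simple, $\dim Z=1$ and $h=0$. The coupling block of $L$ has norm $\sqrt{2p}$. Thus $\rho_1^2=\rho_2^2=p/4$ is admissible when

$$\frac p4\Big(\frac p4-2\Big)\ge2p ,$$

that is, when $p\ge40$. Then $\rho^2\le\lambda$, and the mode is **stable at every amplitude**. By Section 3, no mode without soft nodes has this property.

### 6.4 Sharpness

*The order of $A_0$.* Take two copies of $K_p$, with $v=1$ on one and $v=-1$ on the other, and join all their nodes to one soft node. Then $\lambda=1$, $h=0$ and $\Lambda=2p+1$. A vector of zero sum supported in one clique is an eigenvector for $p+1$ and satisfies $Px=x$. It therefore gives a scalar Lamé equation.

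By (8), for $p>3$ the mode is unstable when $A^2$ is slightly below $2(p-3)/3=(\Lambda-7)/3$. So the bound $6\Lambda$ cannot be replaced by $c\Lambda$ with $c<1/3$.

*The stable interval in part 3.* Take the same two cliques and join them by one edge. Add two nonadjacent soft nodes, each joined to the $2p-2$ clique nodes that are not on that edge. Then $\lambda=2$, $h=1$ and $\Lambda\le2p+2$.

For $\beta>2p-4$, eliminate the soft block of $B(\beta)$. By symmetry, the resulting form can be negative only on vectors equal to $x_0$ at the two ends of the edge and to $x_1$ at the other active nodes. There it equals twice

$$(p-1)(x_0-x_1)^2-2x_0^2+\frac{4(p-1)^2}{\beta-2p+4}\,x_1^2 .$$

For $p>3$, minimizing over $x_0$ gives $\beta_c=2p^2-6p+2$. For $p\ge9$ we have $\beta_c/0.83>6\Lambda$. The mode is then stable on a nonempty interval above $A_0$, and it loses stability at $A_c^2$ of order $p^2$, although $A_0^2=O(p)$.

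## 7. Conclusions

Above an explicit amplitude, the stability of a trivalent mode can be read from the graph and from the matrix $B(\beta)$. Without antiphase edges the mode is stable, with a threshold that depends on the maximal degree and not on the size of the network. With antiphase edges it changes stability at most once in this range. It ends with as many unstable multipliers as the signed Laplacian (5) has negative eigenvalues. The multiplicity of $\lambda$ does not enter the criterion.

Two questions remain open. Our stability statements are linear and do not give Lyapunov stability for (1). Also, below $A_0$, resonances between modes can occur, and we have decided this range only under the hypotheses of Theorem 2.

## Appendix A. Estimates on the periodic orbit

Energy conservation gives

$$\dot a^2=(A^2-a^2)\Big(\lambda+\frac{A^2+a^2}{2}\Big).$$

**Frequency.** With $a=A\sin\phi$,

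$$\omega^2=\Big[\frac2\pi\int_0^{\pi/2}\Big(\lambda+\frac{A^2}{2}(1+\sin^2\phi)\Big)^{-1/2}d\phi\Big]^{-2}.$$

The upper bound in (3) is immediate. The right side is a power mean of order $-1/2$, and such means are superadditive (reverse Minkowski inequality). So

$$\omega^2\ge\lambda+\Big(\frac{\pi}{2K}\Big)^2A^2 ,$$

where $K=1.8540\ldots$ is the complete elliptic integral of modulus $1/\sqrt2$. The coefficient is $0.717\ldots$.

**The constant $b$.** Put

$$\xi=\frac aA,\qquad\varepsilon=\frac{A^2}{2\lambda+A^2},\qquad f=\sqrt{(1-\xi^2)(1+\varepsilon\xi^2)},\qquad F=\int_0^1f\,d\xi .$$

The parameter $\varepsilon\in(0,1)$ increases with $A$, and $|\dot a|=A\sqrt{\lambda/(1-\varepsilon)}\,f$. Thus $b/(3A^2)$ is the mean of $\xi^2$ for the density $f/F$.

The function

$$\chi=\partial_\varepsilon\ln f=\frac{\xi^2}{2(1+\varepsilon\xi^2)}$$

increases with $\xi$ and lies in $[0,\frac12)$. The $\varepsilon$-derivative of the mean of $\xi^2$ is the covariance of $\xi^2$ and $\chi$, which is positive. Comparison with $\varepsilon=1$ gives

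$$\frac b{A^2}\le\frac{3\int_0^1\xi^2\sqrt{1-\xi^4}\,d\xi}{\int_0^1\sqrt{1-\xi^4}\,d\xi}=\frac{36}{5}\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.822\ldots$$

**Monotonicity.** In these variables,

$$1-\zeta=\frac1F\int_\xi^1f,\qquad \frac{\dot a^2}{J}=\sqrt{\frac{\lambda}{1-\varepsilon}}\;\frac{f^2}{F}.$$

Let $\bar\chi=F_\varepsilon/F<\frac12$ be the mean of $\chi$. Differentiating at fixed $\zeta$ gives

$$f\,\xi_\varepsilon=\int_\xi^1(\chi-\bar\chi)f .$$

The right side is nonnegative because $\chi$ is increasing. So $a=A\xi$ increases with $A$.

Next, $f^2=1-(1-\varepsilon)\xi^2-\varepsilon\xi^4$ is concave and decreasing in $\xi$. Bounding it by its tangent gives $\int_\xi^1f\le\frac23f^3/|\partial_\xi f^2|$. Therefore

$$\frac{|\partial_\xi f^2|}{f^2}\,\xi_\varepsilon\le\frac23\Big(\frac12-\bar\chi\Big),$$

and

$$\frac{d}{d\varepsilon}\ln\frac{\dot a^2}{J}=\frac1{2(1-\varepsilon)}-\bar\chi+2\chi-\frac{|\partial_\xi f^2|}{f^2}\,\xi_\varepsilon\ge\frac13\Big(\frac12-\bar\chi\Big)>0 .$$

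## Appendix B. The second Lamé band

We prove (9) by Hermite's method of products of solutions [13]. Put $\eta(\kappa)=E_2(\kappa\tau)-\lambda$. This function decreases to $0$ as $\kappa$ increases to $\omega$. Inequality (9) is trivial where $\eta\ge\omega^2$, so assume

$$0<\eta<\omega^2\le\lambda+A^2 .$$

Let $y$ be the Floquet eigenfunction for $E=\lambda+\eta$. The products $y^2$, $|y|^2$ and $\bar y^2$ span the solutions of

$$\dddot\Phi+4(E+3w)\dot\Phi+6\dot w\,\Phi=0,\qquad w=a^2 .$$

Since $e^{2i\kappa\tau}\ne1$, every $\tau$-periodic solution is a multiple of $|y|^2$.

Let $\mathcal E=\lambda A^2/2+A^4/4$ be the energy. Then $\ddot w=4\mathcal E-4\lambda w-3w^2$. Using this relation, substitution shows that a periodic solution is

$$\Phi=\Phi_0+\tfrac32(\eta-3\lambda)w-\tfrac94w^2,$$

where

$$\Phi_0=\eta(3\lambda-\eta)+9\mathcal E=(\eta+g)(3\lambda+g-\eta)>0 .$$

We may thus normalize $y$ so that $|y|^2=\Phi$.

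The constant $W=\operatorname{Im}(\bar y\dot y)$ satisfies

$$4W^2=2\Phi\ddot\Phi-\dot\Phi^2+4(E+3w)\Phi^2 .$$

Evaluate this at $t=\ell$, where $w=\dot w=0$ and $\ddot w=4\mathcal E$. The result is

$$W^2=\eta\,\Phi_0\big[\Phi_0+3\mathcal E+\lambda(3\lambda-\eta)\big]\ge\eta\,\Phi_0^2 .$$

The inequality uses $\eta\le\lambda+A^2$ and $3\mathcal E\ge\frac32\lambda A^2$.

Write $\langle\cdot\rangle$ for the mean over $[0,\tau]$. Equation (2) and Wirtinger's inequality for the antiperiodic function $a$ give

$$\langle a^4\rangle=\langle\dot a^2\rangle-\lambda\langle a^2\rangle\ge(\omega^2-\lambda)\langle a^2\rangle\ge(\eta-3\lambda)\langle a^2\rangle .$$

Hence $\langle\Phi\rangle\le\Phi_0$. The Hellmann–Feynman formula for the simple eigenvalue $E_2$ now yields

$$\Big|\frac{d\eta}{d\kappa}\Big|=\frac{2|W|}{\langle\Phi\rangle}\ge2\sqrt\eta .$$

The bound $\eta<\omega^2$ persists on $[\kappa,\omega]$. Integrating over this interval gives $\sqrt{\eta(\kappa)}\ge\omega-\kappa$, which is (9).
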